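\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Flipping Heegaard splittings without the graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Johnson's theorem that a flippable stabilization of a Heegaard splitting of genus $k \geq 2$ and Hempel distance $d$ has genus at least $\min\{2k, \frac12 d\}$.  The proof uses mod $2$ intersection numbers and Morse theory on one surface at a time.  It needs no stable maps, Cerf theory or amalgamations.  It also gives Johnson's bound for boundary stabilizations.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable 3-manifold.  A \textit{Heegaard splitting} $(\Sigma, H^-, H^+)$ of $M$ consists of a surface $\Sigma$ and two handlebodies $H^-$, $H^+$ into which it cuts $M$.  A \textit{stabilization} is obtained by adding some number of unknotted handles to $\Sigma$ inside a small ball.  We call a splitting \textit{flippable} if an ambient isotopy exchanges its two handlebodies.  The least genus of a flippable stabilization of $\Sigma$ is its \textit{flip genus}.  Our purpose is to give a simpler proof of the following result.

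\begin{Thm}[Johnson~\cite{J1}]
\label{mainthm1}
If $(\Sigma, H^-, H^+)$ is a Heegaard splitting of $M$ of genus $k \geq 2$, then its flip genus is at least $\min\{2k, \frac12 d(\Sigma)\}$.
\end{Thm}

To define $d(\Sigma)$, give the isotopy classes of essential simple closed curves in $\Sigma$ the path metric in which distinct classes with disjoint representatives are at distance one.  A \textit{meridian} of $H^\pm$ is an essential curve that bounds a disk in $H^\pm$, and $\mathcal{D}^\pm$ denotes the set of their classes.  The \textit{Hempel distance} $d(\Sigma)$ is the distance from $\mathcal{D}^-$ to $\mathcal{D}^+$~\cite{He}.

The first splittings with flip genus $2k$ were found by Hass, Thompson and Thurston~\cite{HTT}, who bounded the areas of surfaces in a path of sweep-outs.  Johnson replaced area by distance.  He compares two sweep-outs by means of their Rubinstein--Scharlemann graphic~\cite{RS}, shows that one either spans or splits the other, and follows the degenerations of the graphic through an isotopy.  The later treatments and extensions in~\cite{J2, JT, Ta} keep this framework.

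Johnson proved the same bound for manifolds with boundary, and our argument covers this too.  The \textit{stable genus} of two Heegaard surfaces is the least genus in which they have isotopic stabilizations.  Boundary stabilization is recalled in Section~\ref{isotopysect}.

\begin{Thm}[Johnson~\cite{J1}]
\label{mainthm2}
Suppose $M$ is instead compact with one boundary component, and $\Sigma$ is a Heegaard surface of genus $k \geq 2$.  Then $\Sigma$ and its boundary stabilization have stable genus at least $\min\{2k, \frac12 d(\Sigma)\}$.
\end{Thm}

We keep Johnson's plan, which is to give each sweep-out of small genus a sign that an isotopy cannot change.  The notions of spanning and splitting, and the use of three alternating levels, are adapted from~\cite{J1}.  There are two main changes.  First, the sign is defined by homology.  The bound $2k$ then comes from an intersection matrix (Lemma~\ref{spanlem}), with no compressing or amalgamating of surfaces.  Second, the bound $\frac12 d(\Sigma)$ is proved for every smooth separating surface, however degenerate its position (Lemma~\ref{splitlem}).  Thus no sweep-out or isotopy has to be generic, and the theorem follows from the connectedness of an interval.

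The second change rests on reordering critical points, a classical device~\cite[\S 4]{Mi}.  The inequality that permits the reordering is a homological form of Johnson's observation that only a torus can be swept across by two saddles.  Bounding distance by counting saddles goes back to Hartshorn~\cite{Ha}, Bachman and Schleimer~\cite{BS} and Scharlemann and Tomova~\cite{ST}; see also Li~\cite{Li}.  Ido~\cite{Id} estimated distance by labelling the edges of a Reeb graph with integers, as we will.  No result from these papers is assumed below.

\section{Sweep-outs and homology}
\label{sweepsect}

We work in the smooth category, and homology has coefficients in $\mathbf{Z}/2$.  Until the proof of Theorem~\ref{mainthm2}, $M$ is closed.  Fix $(\Sigma, H^-, H^+)$, of genus $k \geq 2$, and write $d = d(\Sigma)$.

A \textit{sweep-out} for this splitting is a continuous function $f : M \to [-1,1]$ such that $f^{-1}(0) = \Sigma$ and $K^\pm = f^{-1}(\pm 1)$ is a spine of $H^\pm$, together with a diffeomorphism $M \setminus (K^- \cup K^+) \cong \Sigma \times (-1,1)$ that turns $f$ into the projection.  Spines are graphs with smooth edges and no vertices of valence one.  We use the usual model, in which the \textit{levels} $\Sigma_t = \Sigma \times \{t\}$ form concentric tubes near each interior point of an edge.  Curves in a level are regarded as curves in $\Sigma$ by projection.

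Fix $f$, choosing each spine to have a vertex at which three edges have linearly independent tangent vectors.  Then no smooth surface contains either spine.

From now on $S$ denotes a closed, connected, separating surface in $M$.  Its \textit{sides} are the two open components $V$, $W$ of $M \setminus S$.  If $F \subset M$ is an embedded copy of $\Sigma$ and $U \subset M$ is open, let $\rho_U(F)$ be the rank of $H_1(F \cap U) \to H_1(F)$.

\begin{Def}
We say that $U$ \textit{carries} $F$ if $\rho_U(F) = 2k$, and that $S$ \textit{splits} $F$ if neither side of $S$ carries $F$.
\end{Def}

Cycles in $F \cap V$ are disjoint from cycles in $F \cap W$, and the intersection form of $F$ is nonsingular.  Hence
\begin{equation}
\label{rankeq}
\rho_V(F) + \rho_W(F) \leq 2k.
\end{equation}
In particular, the two sides cannot both carry $F$.

If $S$ is transverse to $F$ and splits it, then some curve of $S \cap F$ is essential in $F$.  Otherwise $S \cap F$ would lie in a union of disjoint disks in $F$.  The complement of these disks is connected, so it would lie in one side, and that side would carry $F$.

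\section{Spanning surfaces}
\label{spansect}

A surface whose sides carry two different levels has a copy of the intersection form of $\Sigma$ between those levels.  If this happens twice, we get the first of our two bounds.

\begin{Lem}
\label{spanlem}
Let $t_1 < t_2 < t_3$.  If one side of $S$ carries $\Sigma_{t_1}$ and $\Sigma_{t_3}$, and the other carries $\Sigma_{t_2}$, then $S$ has genus at least $2k$.
\end{Lem}

\begin{proof}
Say $V$ carries $\Sigma_{t_1}$ and $W$ carries $\Sigma_{t_2}$.  Let $x_1, \dots, x_{2k}$ be a basis of $H_1(\Sigma)$.  Represent $x_i$ by a closed 1-manifold in $\Sigma_{t_1} \cap V$ and by another in $\Sigma_{t_2} \cap W$.  Together these bound a properly embedded, possibly nonorientable surface $C_i \subset \Sigma \times [t_1,t_2]$.  Put the $C_i$ in general position with respect to $S$ and each other.  Then $z_i = C_i \cap S$ is a closed 1-manifold in $S$ lying strictly between the two levels.

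For $i \neq j$, the boundary of the compact 1-manifold $C_i \cap C_j \cap \overline{V}$ consists of $z_i \cap z_j$ and $C_i \cap C_j \cap \Sigma_{t_1}$.  It has an even number of points, so $z_i \cdot z_j = x_i \cdot x_j$.  This also holds for $i = j$, since $S$ and $\Sigma$ are orientable and both numbers vanish.

The same construction in $\Sigma \times [t_2,t_3]$ gives $2k$ more cycles in $S$, disjoint from the first ones.  The intersection matrix of all $4k$ cycles is the direct sum of two copies of the nonsingular matrix $(x_i \cdot x_j)$.  Therefore $\dim H_1(S) \geq 4k$.
\end{proof}

\section{Splitting surfaces}
\label{splitsect}

This section proves the second bound.  Note that it makes no transversality assumption on $S$.

\begin{Lem}
\label{splitlem}
If $S$ has genus $g \geq 1$ and splits every level of $f$, then $d \leq 2g$.
\end{Lem}

Say that $S$ is in \textit{Morse position} if it meets the spines transversely and away from their vertices, and the critical points of $f|_S$ off the spines are nondegenerate and have distinct heights.  Near a point of $S \cap K^\pm$ the level curves are then concentric meridians of $H^\pm$.  A $C^1$-small perturbation puts any surface in Morse position, but afterwards some levels may no longer be split.  We repair this by reordering the critical points.

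\begin{Lem}
\label{reorderlem}
If $S$ splits every level, then there are a surface $S'$ of the same genus in Morse position and regular values $a < b$ of $f|_{S'}$ such that
\begin{enumerate}
\item[(i)] $S'$ misses a meridian of $H^-$ in $\Sigma_a$ and a meridian of $H^+$ in $\Sigma_b$;
\item[(ii)] $S'$ splits $\Sigma_t$ for every regular value $t \in [a,b]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $S$ contains neither spine, it misses an interior point of an edge of each, and hence all small meridians around these points.  By Sard's theorem, $S$ satisfies (i) for some regular values $a$ near $-1$ and $b$ near $1$.

\smallskip
\textit{Step 1: Thin slabs.}  Where $S$ is tangent to a level, or more generally to the graph of a function $\Sigma \to (-1,1)$, the vector $\partial/\partial t$ points into either $V$ or $W$.  Call the tangency of \textit{type $V$} or \textit{type $W$} accordingly.  For $c \in [a,b]$, the tangencies of the two types with $\Sigma_c$ form disjoint compact subsets of $\Sigma$.  Choose a smooth $\psi : \Sigma \to [0,1]$ equal to $1$ near the first set and $0$ near the second, and let $F_{p,q}$ be the graph of $p\psi + q(1-\psi)$.  Thus $F_{p,p} = \Sigma_p$.  There is an open interval $J$ around $c$ such that the following holds for $S$, and for all surfaces sufficiently $C^1$-close to $S$:
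\begin{itemize}
\item[$(*)$] For $p,q \in J$, every tangency with $F_{p,q}$ of type $V$ lies over the interior of $\psi^{-1}(1)$, and every one of type $W$ lies over the interior of $\psi^{-1}(0)$.
\end{itemize}
Indeed, $F_{p,q}$ converges smoothly to $\Sigma_c$ as $p,q \to c$.  If no $J$ worked, a sequence of offending tangencies of one type would converge to a tangency of $S$ with $\Sigma_c$ of that type, contrary to the choice of $\psi$.

By compactness and Sard's theorem, we can cut $[a,b]$ at regular values into finitely many intervals $[u,v]$, each contained in one such $J$.  Now perturb $S$ into Morse position.  A small enough perturbation preserves (i) and $(*)$, and leaves the finitely many levels $\Sigma_u$, $\Sigma_v$ transverse to $S$ and split by it.  It remains to achieve (ii) in each slab $\Sigma \times [u,v]$ by a change supported in its interior.

\smallskip
\textit{Step 2: Choosing an order.}  Let $p_1, \dots, p_m$ be the heights of the critical points of type $V$ in the slab, and $q_1, \dots, q_n$ those of type $W$.  The graph $F_{p,q}$ agrees with $\Sigma_p$ where $\psi = 1$ and with $\Sigma_q$ where $\psi = 0$.  So by $(*)$, it is transverse to $S$ unless $(p,q)$ lies on one of the lines $p = p_i$ or $q = q_j$.  These lines cut the square $[u,v]^2$ into rectangles, on each of which $\rho_V(F_{p,q})$ and $\rho_W(F_{p,q})$ are constant.  Call a rectangle \textit{good} if both ranks are less than $2k$.  The lower left and upper right rectangles are good, since they contain $(u,u)$ and $(v,v)$.

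When we step one rectangle to the right, a single handle passes from $F_{p,q} \cap \overline{W}$ to $F_{p,q} \cap \overline{V}$.  So $\rho_V$ increases by $0$ or $1$, and $\rho_W$ does not increase.  For a step up, the same holds with $V$ and $W$ exchanged.  Starting from a good rectangle, a step right can therefore reach a bad one only if $\rho_V = 2k-1$, and a step up only if $\rho_W = 2k-1$.  Since $k \geq 2$, inequality~\eqref{rankeq} shows that these cannot both hold.

We can thus walk right and up through good rectangles from the lower left corner until we reach the top row or the last column.  From there, walk straight to the upper right corner.  Along this final stretch both ranks are monotone and both ends are good, so every rectangle on it is good.

\smallskip
\textit{Step 3: Reordering.}  Choose increasing diffeomorphisms $p(t)$, $q(t)$ of $[u,v]$, equal to the identity near the endpoints, so that the path $(p(t),q(t))$ crosses the grid lines one at a time, in the order of our walk.  Then
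\[
\Phi(x,t) = \bigl(x,\ p(t)\psi(x) + q(t)(1-\psi(x))\bigr)
\]
is a diffeomorphism of the slab that is the identity near its boundary and takes $\Sigma_t$ to $F_{p(t),q(t)}$.  Near each tangency it only reparametrizes the height.  Hence $\Phi^{-1}(S)$ is in Morse position, and it splits every regular level in the slab because the walk visits only good rectangles.  Doing this in every slab gives $S'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{splitlem}]
We may assume $d \geq 3$.  Replace $S$ by the surface given by Lemma~\ref{reorderlem}.  Collapse each component of each level set of $f|_S$ to a point to obtain the \textit{Reeb graph} $R$.  It is dual to a decomposition of $S$ into disks and pairs of pants, so its first Betti number is $g$.  Each edge determines a simple closed curve in $\Sigma$, up to isotopy.

Passing a critical value changes the subsurface $\Sigma_t \cap \overline{V}$ by adding or removing one handle.  Hence the level curves just before and just after it can be made disjoint in $\Sigma$, and the three curves at a trivalent vertex of $R$ bound a pair of pants in $\Sigma$.

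Call a curve, or its edge, \textit{dead} if it bounds a disk in $H^-$ or $H^+$, and \textit{live} otherwise.  Inessential curves are dead.  Label each live edge, with curve $\gamma$, by
\[
\min\{\operatorname{dist}(\gamma, \mathcal{D}^-),\ d-1\} \in \{1, \dots, d-1\}.
\]
The labels at any one vertex differ by at most one.

\smallskip
\textit{Every label occurs.}  By (ii), each regular level in $[a,b]$ meets $S$ in at least one essential curve.  Choose one at $a$, one at $b$, and one between each two consecutive critical values in $[a,b]$.  Along this sequence the distance to $\mathcal{D}^-$ changes by at most one at each step.  By (i), it starts at most $1$ and ends at least $d-1$.  So it takes each value $1, \dots, d-1$, and a curve at such a distance is live.

\smallskip
\textit{No vertex meets exactly one live edge.}  The curve at a leaf of $R$ is inessential or a meridian, so it is dead.  Suppose two curves at a trivalent vertex are dead.  They are disjoint and $d \geq 2$, so they bound disjoint disks in the same handlebody.  These disks and the pair of pants form a disk bounded by the third curve, which is therefore dead too.

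\smallskip
\textit{If a vertex meets exactly two live edges, their labels agree.}  If the third curve is inessential, the two live curves are isotopic.  If it lies in $\mathcal{D}^-$, both labels are $1$.  If it lies in $\mathcal{D}^+$, both labels are $d-1$.

\smallskip
Now let $L$ be a component of the union of the live edges, with first Betti number $\beta$.  Its vertices have valence two or three, so exactly $2\beta - 2$ have valence three.  Suppose its labels range from $i$ to $i'$.  Since $L$ is connected, for each $j$ with $i \leq j < i'$ there is a vertex of $L$ whose set of labels is $\{j, j+1\}$.  These vertices are distinct and have valence three in $L$.  So $i' - i \leq 2\beta - 2$, and $L$ has at most $2\beta - 1$ different labels.  There is at least one component $L$, and their Betti numbers add up to at most $g$.  Hence $d - 1 \leq 2g - 1$.
\end{proof}

\section{Isotopies and signs}
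\label{isotopysect}

Let $h$ be a sweep-out for a second Heegaard splitting of $M$, of genus $g$.  The surface $h^{-1}(s)$ has sides $V_s = \{h < s\}$ and $W_s = \{h > s\}$.  The word \textit{level} still refers to $f$.

\begin{Def}
We say that $h$ \textit{spans} $f$ at $(s,t,t')$ if $V_s$ carries $\Sigma_t$ and $W_s$ carries $\Sigma_{t'}$.  It spans \textit{positively} if $t < t'$ and \textit{negatively} if $t > t'$.
\end{Def}

Note that $t = t'$ is impossible by~\eqref{rankeq}.  The statement that $V_s$ carries $\Sigma_t$ is witnessed by finitely many loops in $\Sigma_t$ on which $h < s$.  It therefore survives small changes of $s$ and uniformly small changes of $h$.  The same is true for $W_s$.

\begin{Lem}
\label{signlem}
If $1 \leq g < \min\{2k, \frac12 d\}$, then $h$ spans $f$ with exactly one sign.  This sign does not change when $h$ is moved by an ambient isotopy.
\end{Lem}

\begin{proof}
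Let $A$ be the set of $s \in (-1,1)$ such that $V_s$ carries some level, and let $B$ be the set such that $W_s$ does.  Both sets are open, and by Lemma~\ref{splitlem} they cover $(-1,1)$.  By Sard's theorem, some level meets the spines of $h$ in a finite set.  Loops generating its first homology can be chosen to miss this set, so $|h| < 1$ on them.  Thus $A$ contains all $s$ near $1$ and $B$ contains all $s$ near $-1$.  Since $(-1,1)$ is connected, $A$ meets $B$, and $h$ spans $f$.

Suppose $h$ spans $f$ positively at $(s_1,t_1,t'_1)$ and negatively at $(s_2,t_2,t'_2)$.  Reversing the order of the levels if necessary, assume $s_1 \leq s_2$.  Then $V_{s_2}$ carries $\Sigma_{t_1}$ and $W_{s_1}$ carries $\Sigma_{t'_2}$, and $t_1 \neq t'_2$ by~\eqref{rankeq}.  If $t_1 < t'_2$, apply Lemma~\ref{spanlem} to $h^{-1}(s_2)$ and $t_1 < t'_2 < t_2$.  If $t'_2 < t_1$, apply it to $h^{-1}(s_1)$ and $t'_2 < t_1 < t'_1$.  Either way $g \geq 2k$, a contradiction.

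Finally, let $\phi_r$, $r \in [0,1]$, be an ambient isotopy.  Each $h \circ \phi_r^{-1}$ is a sweep-out of genus $g$, so it has exactly one sign.  By the remark before the lemma, this sign is locally constant in $r$, and hence constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
Let $(\Sigma', H'^-, H'^+)$ be a stabilization of $\Sigma$ of genus less than $\min\{2k, \frac12 d\}$, with sweep-out $h$.  We may assume its new handles lie in $\Sigma \times (-\frac12, \frac12)$.  Then the interior of $H'^-$ contains $\Sigma_{-1/2}$ and that of $H'^+$ contains $\Sigma_{1/2}$, so $h$ spans $f$ positively at $(0, -\frac12, \frac12)$.  If an isotopy $\phi_r$ exchanged $H'^-$ and $H'^+$, then $h \circ \phi_1^{-1}$ would span $f$ negatively at $(0, \frac12, -\frac12)$.  This contradicts Lemma~\ref{signlem}, so $\Sigma'$ is not flippable.
\end{proof}

Now let $M$ have one boundary component.  In a Heegaard splitting of $M$, we take $H^-$ to be a handlebody and $H^+$ to be a collar of $\partial M$ with 1-handles attached.  Let $\alpha$ be a vertical arc of the collar from $\partial M$ to $\Sigma$, and let $N$ be a regular neighborhood of $\alpha \cup \partial M$ in $H^+$.  The \textit{boundary stabilization} of $\Sigma$ is the splitting whose handlebody is the closure of $H^+ \setminus N$ and whose other piece is $H^- \cup N$.  Its genus is $k$ plus the genus of $\partial M$.

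\begin{proof}[Proof of Theorem~\ref{mainthm2}]
If $H^+$ has no 1-handles, the boundary stabilization already has genus $2k$.  Otherwise let $K^+$ be the union of $\partial M$ and the cores of the 1-handles, extended vertically to $\partial M$.  A closed surface in the interior of $M$ misses points of these arcs, and the small circles around them are meridians.  Moreover $\partial M$ is disjoint from every level.  So the proofs of the lemmas apply unchanged, for surfaces in the interior of $M$.

Choose $f$ so that $\alpha$ is vertical in $\Sigma \times [0,1)$, take $N$ thin, and make all stabilizations in $\Sigma \times (-\frac12,\frac12)$.  As before, sweep-outs for stabilizations of $\Sigma$ span $f$ positively.  For the boundary stabilization and its stabilizations, the handlebody contains all of $\Sigma_{1/2}$ except a disk, and the other piece contains $\Sigma_{-1/2}$.  So their sweep-outs span $f$ negatively.  An isotopy from a surface of the first kind to one of the second preserves $\partial M$, and hence takes handlebody to handlebody.  It therefore reverses the sign, and by Lemma~\ref{signlem} the genus is at least $\min\{2k, \frac12 d\}$.
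\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. \textbf{13} (2005), 903--928.

\bibitem{Ha} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{HTT} J. Hass, A. Thompson and W. Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. \textbf{13} (2009), 2029--2050.

\bibitem{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{Id} A. Ido, \emph{An estimation of Hempel distance by using Reeb graph}, arXiv:1002.3034.

\bibitem{J1} J. Johnson, \emph{Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.

\bibitem{J2} J. Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010), 668--690.

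\bibitem{JT} J. Johnson and M. Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. \textbf{11} (2011), 1987--2005.

\bibitem{Li} T. Li, \emph{Saddle tangencies and the distance of Heegaard splittings}, Algebr. Geom. Topol. \textbf{7} (2007), 1119--1134.

\bibitem{Mi} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem{RS} H. Rubinstein and M. Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

\bibitem{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\bibitem{Ta} K. Takao, \emph{A refinement of Johnson's bounding for the stable genera of Heegaard splittings}, Osaka J. Math. \textbf{48} (2011), 251--268.

\end{thebibliography}

\end{document}
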